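# The Diophantine criterion for nilpotent Lie groups, by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aka, Breuillard, Rosenzweig and de Saxcé proved that a connected nilpotent Lie group is Diophantine for $k$-tuples if and only if the laws of its Lie algebra form a Diophantine subspace of the free nilpotent Lie algebra. We give a short, self-contained proof. It rests on three lemmas, each proved by rescaling the variables. It needs no Remez-type inequality, no growth theorem and no theory of lattices in nilpotent groups. Groups that are not simply connected need no separate argument.

## 1. Introduction

### The theorem

Let $G$ be a connected nilpotent real Lie group of class at most $s$, with Lie algebra $\mathfrak g$ and a left-invariant Riemannian distance $d$. Fix $k\ge1$. For $\mathbf g\in G^k$, put $S=\{1,g_1^{\pm1},\dots,g_k^{\pm1}\}$. The tuple $\mathbf g$ is *$\beta$-Diophantine* if, for some $c>0$,
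$$d(\gamma,1)\ge c\,|S^n|^{-\beta}\qquad\text{for all } n\ge1 \text{ and }\gamma\in S^n\setminus\{1\}.$$
It is *Diophantine* if this holds for some $\beta>0$. The group $G$ is *Diophantine for $k$-tuples* if there is $\beta>0$ such that Haar-almost every $\mathbf g\in G^k$ is $\beta$-Diophantine.

Let $\mathcal F$ be the free $s$-step nilpotent real Lie algebra on $x=(x_1,\dots,x_k)$. Let $\Lambda\subset\mathcal F$ be its lattice of integer points, that is, the Lie ring generated by the $x_i$. An element $r\in\mathcal F$ can be evaluated at any $X\in\mathfrak g^k$. The *ideal of laws* is
$$\mathcal L=\{r\in\mathcal F:\ r(X)=0\text{ for all }X\in\mathfrak g^k\}.$$
It is *Diophantine* if there are $c,A>0$ such that
$$\operatorname{dist}(r,\mathcal L)\ge c\|r\|^{-A}\qquad\text{for all } r\in\Lambda\setminus\mathcal L.$$

**Theorem** (Aka–Breuillard–Rosenzweig–de Saxcé [1, Theorem 1.1]). *The group $G$ is Diophantine for $k$-tuples if and only if $\mathcal L$ is Diophantine.*

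This is the main theorem of [1]. There it is used to show that rational groups, metabelian groups and groups of class at most $5$ are Diophantine, and that some groups of class $6$ are not. We do not repeat those applications.

### Previous work and what is new

The simplest earlier proof that I know is the original one [1, §§2–3]. The sequel [2] studies the optimal exponent by the quantitative non-divergence method of Kleinbock and Margulis. The paper [3] treats groups defined over number fields by a subspace theorem. Both use deeper tools to answer finer questions.

What is new here is the proof. From [1] we keep the plan of converting words into Lie polynomials and discarding sets on which these are small. The steps change as follows.

| Step | In [1] | Here |
|---|---|---|
| Words to Lie polynomials | Induction on length, with recursively chosen denominators | Two rescalings (Lemma 1) |
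| Lie polynomials to words | Induction on the class, tracking the size and denominators of correction terms | One identity, which cancels error terms without estimating them (Lemma 2) |
| Small values of polynomials | The Brudnyi–Ganzburg inequality [4], quoted | Factoring a polynomial in one variable (Lemma 3) |
| Summation | The group of word maps and its Bass–Guivarc'h growth | A convergent sum over a Euclidean lattice |
| Passage to $\mathcal L$ | An intermediate condition (PUB), two quotient Lie groups and a lattice theorem | Equivalence of norms |
| $G$ not simply connected | A second Borel–Cantelli argument | The same estimate (Proposition 4) |

The complete proof occupies §§2–4. Section 5, which the proof does not use, shows that the refinements of the criterion in [1] also follow.

**Credit for ideas.** Lemmas 1 and 2 together are a weaker form of [1, Lemma 3.5], with different proofs; see also [7, §2]. The scaling arguments in Lemma 1 are standard devices for nilpotent groups. The identity in Lemma 2 is an integer form of Richardson extrapolation. Similar cancellations, with real scaling factors, are used for product formulas by Suzuki [9], Jean–Koseleff [8] and Childs–Wiebe [5]. In Lemma 3, restriction to lines through a point is borrowed from proofs of multivariate Remez inequalities. Removing neighbourhoods of the roots is a crude form of Cartan's lemma. No result from these papers is assumed.

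## 2. Conventions

We may assume $G\neq\{1\}$. The constant implied by $\ll$ may depend on $G$, $k$, $s$, the norms and the tuple under consideration. It never depends on $r$, $z$, $w$ or $n$.

Grading by degree gives $\mathcal F=\bigoplus_{i=1}^s\mathcal F_i$ and $\Lambda=\bigoplus_{i=1}^s\Lambda_i$. We write $r=\sum r_i$ accordingly, so that
$$r(tX)=\sum_i t^i\,r_i(X).$$
Put $\mathcal F_{>j}=\bigoplus_{i>j}\mathcal F_i$. Give $\mathcal F$ a Euclidean norm for which the $\mathcal F_i$ are orthogonal and the nonzero points of $\Lambda$ have norm at least $1$. Give $\mathfrak g$ the norm that defines $d$.

We use the textbook description of nilpotent Lie groups [6, §1.2]. The Baker–Campbell–Hausdorff (BCH) product
$$u*v=u+v+\tfrac12[u,v]+\cdots$$
is a finite sum of brackets with rational coefficients. It makes a nilpotent Lie algebra into a group in which the $m$-th power of $u$ is $mu$. The map $\exp:(\mathfrak g,*)\to G$ is a covering homomorphism. Its kernel $Z$ is a discrete additive subgroup of the centre of $\mathfrak g$, so its fibres are the sets $U+Z$. Hence
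$$\min\{1,\operatorname{dist}(U,Z)\}\ \ll\ d(\exp U,1)\ \le\ \|U\|\qquad(U\in\mathfrak g).\tag{1}$$
The upper bound is the length of the path $\exp(tU)$, $0\le t\le1$. The lower bound holds because $\exp$ is a local diffeomorphism at $0$.

For a group word $w$ in $k$ letters, let $|w|$ be its length. Let $\hat w\in\mathcal F$ be its value at $x$ in the group $(\mathcal F,*)$. Lie algebra homomorphisms preserve $*$, so
$$w(\mathbf g)=\exp\hat w(X)\qquad\text{when }\mathbf g=\exp X:=(\exp X_1,\dots,\exp X_k).\tag{2}$$

## 3. Three lemmas

**Lemma 1.** *There is an integer $q\ge1$ such that every word $w$ of length at most $n$ satisfies $\hat w\in q^{-1}\Lambda$ and $\|\hat w\|\ll n^s$.*

*Proof.* Let $N$ be a common denominator of the BCH coefficients up to degree $s$, and put $\Lambda'=\bigoplus_i N^{1-i}\Lambda_i$. Then $[\Lambda',\Lambda']\subset N\Lambda'$, so $\Lambda'$ is closed under $*$. It contains each $\pm x_i$, hence every $\hat w$. Take $q=N^{s-1}$.

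In a left-invariant Riemannian metric on $(\mathcal F,*)$, each $\pm x_i/n$ is at distance $O(1/n)$ from $0$. The element $\hat w(x/n)=\sum_i n^{-i}\hat w_i$ is a product of at most $n$ of these, so it lies in a fixed closed ball. This ball is compact, because left-invariant metrics are complete. Thus $\|\hat w_i\|\ll n^i$. ∎

**Lemma 2.** *Let $M_i=\prod_{j=i+1}^s(2^i-2^j)$, a nonzero integer. For every $r\in\Lambda_i$ there is a word $w$ with $\hat w=M_i\,r$ and $|w|\ll\|r\|$.*

*Proof.* Modulo $\mathcal F_{>i}$, the BCH formula shows that an iterated group commutator of $i$ generators equals the Lie bracket of the same shape, and that such elements multiply by addition. So each vector of a fixed $\mathbb Z$-basis of $\Lambda_i$ is represented by a word modulo $\mathcal F_{>i}$. Multiplying powers of these words gives $w$ with
$$\hat w\equiv r\pmod{\mathcal F_{>i}},\qquad |w|\ll\|r\|.$$

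We remove the higher terms one degree at a time. Suppose that $\hat w\equiv mr+u\pmod{\mathcal F_{>j}}$, where $j>i$, $m\in\mathbb Z$ and $u\in\mathcal F_j$. Put
$$w'(a_1,\dots,a_k)=w(a_1^2,\dots,a_k^2)\;w(a_1,\dots,a_k)^{-2^j}.$$
Modulo $\mathcal F_{>j}$ the elements $r$ and $u$ commute, so
$$\widehat{w'}=\hat w(2x)*(-2^j\hat w)\equiv(2^imr+2^ju)*(-2^jmr-2^ju)\equiv(2^i-2^j)\,mr.$$
Moreover $|w'|\le(2+2^j)|w|$. Apply this step for $j=i+1,\dots,s$. ∎

For example, when $s=2$ the step turns $ab$ into $a^2b^2(ab)^{-4}$, which represents exactly $-2(x_1+x_2)$.

**Lemma 3.** *Let $(P_\iota)$ be a countable family of polynomial maps $V\to W$ of degree at most $s$ between Euclidean spaces. Let $\varepsilon_\iota>0$ satisfy $\sum\varepsilon_\iota<\infty$, and let $Y\in V$. Then for almost every $X\in V$ there is $c(X)>0$ such that*
$$\|P_\iota(X)\|\ge c(X)\,\varepsilon_\iota^{\,s}\,\|P_\iota(Y)\|\qquad\text{for all }\iota.$$

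*Proof.* Translate so that $Y=0$, and discard the maps that vanish at $0$. Replace $P_\iota$ by $p_\iota=\langle P_\iota,P_\iota(0)\rangle/\|P_\iota(0)\|^2$, which is real-valued and has $p_\iota(0)=1$. By Cauchy–Schwarz, it suffices to show that $\inf_\iota\varepsilon_\iota^{-s}|p_\iota(X)|>0$ almost everywhere. This is a Borel condition. By polar coordinates, it suffices to check it at $X=v/t$ for each fixed $v\ne0$ and almost every real $t\neq0$.

The function $t^sp_\iota(v/t)$ is a monic polynomial in $t$ of degree $s$, so
$$t^sp_\iota(v/t)=\prod_{l=1}^s(t-\alpha_{\iota,l}),\qquad\alpha_{\iota,l}\in\mathbb C.$$
The set of real $t$ with $|t-\alpha_{\iota,l}|<\eta\,\varepsilon_\iota$ for some $(\iota,l)$ has measure at most $2s\eta\sum\varepsilon_\iota$, which tends to $0$ with $\eta$. So almost every $t$ avoids this set for some $\eta>0$. For such $t$ we have $|p_\iota(v/t)|\ge(\eta/|t|)^s\varepsilon_\iota^{\,s}$ for all $\iota$. ∎

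## 4. Proof of the theorem

**Proposition 4.** *There is $B>0$ such that almost every $X\in\mathfrak g^k$ satisfies*
$$d(\exp r(X),1)\gg\|r\|^{-B}\operatorname{dist}(r,\mathcal L)\qquad\text{for all nonzero } r\in q^{-1}\Lambda.\tag{3}$$

*Proof.* Each $Y\in\mathfrak g^k$ defines a linear map $(r,z)\mapsto r(Y)-z$ on $\mathcal F\oplus\mathfrak g$. The common kernel of these maps is $\mathcal L\oplus0$, since $Y=0$ forces $z=0$. The dimension is finite, so some finite set $E$ of points $Y$ gives the same common kernel. Then $\max_{Y\in E}\|r(Y)-z\|$ is a norm on $(\mathcal F/\mathcal L)\oplus\mathfrak g$, and therefore
$$\max_{Y\in E}\|r(Y)-z\|\gg\operatorname{dist}(r,\mathcal L).$$

Apply Lemma 3, once for each $Y\in E$, to the maps $X\mapsto r(X)-z$ indexed by $(r,z)\in q^{-1}\Lambda\times Z$. Use the weights $(1+\|r\|+\|z\|)^{-D}$, which are summable for $D=\dim\mathcal F+\dim\mathfrak g+1$. With $B=sD$, almost every $X$ satisfies
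$$\|r(X)-z\|\gg(1+\|r\|+\|z\|)^{-B}\operatorname{dist}(r,\mathcal L)$$
for all these $(r,z)$.

Take $z\in Z$ nearest to $r(X)$. Then $\|z\|\le2\|r(X)\|\ll\|r\|$, so for $r\ne0$ we get
$$\operatorname{dist}(r(X),Z)\gg\|r\|^{-B}\operatorname{dist}(r,\mathcal L).$$
The right side is at most $\|r\|^{1-B}\ll1$, so (1) gives (3). ∎

Fix any $X$ satisfying (3), and put $\mathbf g=\exp X$. These tuples have full measure in $G^k$, since $\exp$ is a covering map. The theorem therefore follows from the next two statements.

**(a) If $\mathcal L$ is Diophantine with exponent $A$, then $\mathbf g$ is $s(A+B)$-Diophantine.**

Suppose $|w|\le n$ and $w(\mathbf g)\ne1$. By (2) and Lemma 1, $q\hat w\in\Lambda\setminus\mathcal L$. So (3) and Lemma 1 give
$$d(w(\mathbf g),1)\gg\|\hat w\|^{-A-B}\gg n^{-s(A+B)}.$$
If $\mathbf g$ generates an infinite group, the sets $S^n$ increase strictly. Then $|S^n|\ge n$, and (a) follows. If $\mathbf g$ generates a finite group, (a) is trivial.

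**(b) If $\mathbf g$ is $\beta$-Diophantine, then $\mathcal L$ is Diophantine with exponent $A=\beta s\dim\mathcal F$.**

By (2) and Lemma 1, $|S^n|$ is at most the number of points of $q^{-1}\Lambda$ of norm $O(n^s)$. Thus $|S^n|\ll n^{s\dim\mathcal F}$, and
$$d(w(\mathbf g),1)\gg|w|^{-A}\qquad\text{whenever }w(\mathbf g)\ne1.\tag{4}$$

Let $r\in\Lambda\setminus\mathcal L$. Some homogeneous component $r_i$ is not in $\mathcal L$. Lemma 2 gives a word $w$ with $\hat w=M_ir_i$ and $|w|\ll\|r\|$. By (3), $w(\mathbf g)\ne1$. Now (4) and (1) give
$$\|r\|^{-A}\ll d(w(\mathbf g),1)\ll\|r_i(X)\|\ll\operatorname{dist}(r,\mathcal L).$$
The last inequality holds because the linear map $r\mapsto r_i(X)$ vanishes on $\mathcal L$. Indeed, $r_i(X)$ is the coefficient of $t^i$ in $r(tX)$.

This completes the proof of the theorem. ∎

## 5. Refinements

### 5.1. The other forms of the criterion

Theorem 3.12 of [1] lists two further equivalent conditions.

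The first is that the image $\bar x$ of $x$ is a Diophantine tuple in $(\mathcal F/\mathcal L,*)$. Substituting Lie polynomials into a law gives a law, so the ideal of laws of $\mathcal F/\mathcal L$ is again $\mathcal L$. In the quotient norm, $\|r(\bar x)\|=\operatorname{dist}(r,\mathcal L)$. By (1), $\bar x$ satisfies (3) with $B=1$, so (a) and (b) give the equivalence.

The second is that $\mathcal L/W$ is Diophantine in $\mathcal F/W$, where $W$ is the span of $\mathcal L\cap\Lambda$. This is a restatement: every integer point of $\mathcal F/W$ lifts to a point of $\Lambda$ of comparable norm, at the same distance from $\mathcal L$.

### 5.2. When the criterion fails

The following is [1, Proposition 5.3], proved there using Malcev rigidity and a bound on the distortion of subgroups.

**Proposition 5.** *If $\mathcal L$ is not Diophantine, there is a word that is not a law of $G$ but equals $1$ at every Diophantine $k$-tuple.*

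*Proof.* The coefficient argument at the end of (b) applies to every $X$, so $\mathcal L$ is graded. Passing to a homogeneous component therefore increases neither the norm nor the distance to $\mathcal L$. So there are homogeneous $v_m\in\Lambda\setminus\mathcal L$ with
$$\operatorname{dist}(v_m,\mathcal L)\le\|v_m\|^{-m}/m.$$
The spans of the tails of this sequence decrease, so they stabilise. After discarding finitely many terms, we may assume that $v_1$ lies in the span of every tail. Let $w_m$ be the word given by Lemma 2 for $v_m$. By Proposition 4, $w_1$ is not a law of $G$.

Let $\mathbf g=\exp X$ be any Diophantine tuple. It satisfies (4), whose proof did not use (3). On the other hand,
$$d(w_m(\mathbf g),1)\le\|\widehat{w_m}(X)\|\ll\|v_m\|^{-m}/m.$$
Hence $w_m(\mathbf g)=1$ for large $m$. The vectors $\widehat{w_m}(X)$ then lie in the discrete group $Z$ and tend to $0$, so $v_m(X)=0$ for large $m$. It follows that $v_1(X)=0$, and so $w_1(\mathbf g)=1$. ∎

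### 5.3. The exponent

A different choice of weights improves the exponent in (a).

**Proposition 6.** *Suppose $\mathcal L$ is Diophantine with exponent $A$. Let $\rho$ be the rank of $Z$, and let $\epsilon>0$. Then almost every $\mathbf g$ satisfies*
$$d(\gamma,1)\gg\bigl(n^{s\rho}|S^n|\bigr)^{-s-\epsilon}\,n^{-sA}\qquad(n\ge1,\ \gamma\in S^n\setminus\{1\}).$$

*Proof.* Choose a shortest word for each word map $G^k\to G$, and list these words as $w_1,w_2,\dots$ in order of nondecreasing length. Repeat the proof of Proposition 4 for the maps $X\mapsto\widehat{w_j}(X)-z$, with the summable weights $\bigl(j(1+\|z\|)^\rho\bigr)^{-1-\epsilon/s}$.

Suppose $|w_j|\le n$ and $w_j(\mathbf g)\ne1$. The nearest $z$ has norm $O(n^s)$, and $\operatorname{dist}(\widehat{w_j},\mathcal L)\gg n^{-sA}$. For almost every $\mathbf g$ we therefore obtain
$$d(w_j(\mathbf g),1)\gg(jn^{s\rho})^{-s-\epsilon}\,n^{-sA}.$$
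By (3), at almost every $\mathbf g$ the only words equal to $1$ are the laws of $G$. So $w_1(\mathbf g),\dots,w_j(\mathbf g)$ are distinct elements of $S^n$, and $j\le|S^n|$. ∎

When $G$ is simply connected and $|S^n|$ grows like $n^\tau$, this gives every exponent $\beta>s+sA/\tau$. That is the bound of [1, Remark 3.13].
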